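\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Question}{Question}
\newtheorem*{Question*}{Question}
\theoremstyle{remark}
\newtheorem{Example}{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fT}{\mathfrak T}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\pagestyle{plain}
\title{Multiplicity-free Schubert calculus\\ with any number of factors}
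\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{The main result}
Fix positive integers $\ell$ and $k$, and put $n=\ell+k$. The partitions
$\lambda\subseteq\ell\times k$ index the Schubert basis $\{\sigma_\lambda\}$ of
${\rm H}^\star(Gr(\ell,\C^n),\mathbb Z)$. A {\bf datum} is a list
$\fS=(\lambda^1,\dots,\lambda^r;\,\ell\times k)$ of such shapes, some of which may be empty.
Its product is
\begin{equation}\label{eq:product}
\sigma_{\lambda^1}\cdots\sigma_{\lambda^r}=\sum_{\nu\subseteq \ell\times k}c^\nu(\fS)\,\sigma_\nu .
\end{equation}
We call $\fS$ {\bf nonzero} if this product is nonzero, and {\bf multiplicity-free} if no
coefficient exceeds~$1$. The {\bf dimension} of $\fS$ is $d=\ell k-\sum_j|\lambda^j|$.
When $d=0$ there is a single coefficient, which we denote by $c(\fS)$.

\begin{Question*}
Which data are multiplicity-free?
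\end{Question*}

The case $r=2$ is a question of W.~Fulton. H.~Thomas and A.~Yong \cite{TY} answered it, building
on J.~Stembridge's classification of multiplicity-free tensor products for $GL(\ell)$ \cite{St}.
We answer the question for every $r$. In positive dimension we also find the optimal lower bound,
in terms of the number of factors, for the multiplicity that must occur.
One cannot proceed two factors at a time, since a further factor may annihilate all the terms
with multiplicity. Indeed, the case $r=3$, $d=0$ already asks which Littlewood--Richardson
coefficients equal~$1$.

Thomas and Yong place $\lambda^1$ and the $180$ degree rotation of $\lambda^2$ in opposite corners of
$\ell\times k$, and then ``demolish'' every row or column that the two shapes fill. For more
factors, the role of a row is played by a Horn inequality. Write $[\ell]=\{1,\dots,\ell\}$. To a set
$P=\{i_1<\dots<i_s\}\subseteq[\ell]$ attach the partition $\tau(P)\subseteq s\times(\ell-s)$ with
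parts $\tau(P)_b=\ell-s+b-i_b$. A {\bf row selection} of size $s$, where $0<s<\ell$, is a tuple
$K=(K_1,\dots,K_r)$ of $s$-element subsets of $[\ell]$ such that
\[\sigma_{\tau(K_1)}\cdots\sigma_{\tau(K_r)}\neq0\quad\text{in }{\rm H}^\star(Gr(s,\C^\ell)).\]
For instance, $(\{i_1\},\dots,\{i_r\})$ is a row selection exactly when $\sum_j(\ell-i_j)<\ell$.
A nonzero datum satisfies
\begin{equation}\label{eq:horn}
\sum_{j=1}^r\sum_{i\in K_j}\lambda^j_i\le sk
\end{equation}
for each row selection. Call $K$ {\bf full} if equality holds. In that case we {\bf demolish}
$\fS$ into two data. The first, $\fS_K$, consists of the selected rows of each shape, inside
$s\times k$. The second, $\fS^K$, consists of the other rows, inside $(\ell-s)\times k$. Their
dimensions are $0$ and $d$. Column selections and their demolitions are defined in the same way,
using the conjugate datum $\fS'$.

A nonzero datum is {\bf basic} if it has no full row or column selection. By
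Lemma~\ref{lem:demolish} below, demolishing a nonzero datum produces nonzero data. Demolishing for as
long as possible, in any order, therefore gives a list of basic pieces, which we call a
{\bf basic demolition} of $\fS$. At most one piece has positive dimension.

\begin{Example}\label{ex:first}
Let $\fS=((4,3),(4,3),(1,1);\,3\times6)$. The row selection $(\{2\},\{2\},\{3\})$ is full, and gives
$((3),(3),\emptyset;\,1\times6)$ and $((4),(4),(1,1);\,2\times6)$. Further demolitions leave
$((1),(1),\emptyset;\,2\times2)$ and a number of $1\times1$ pieces.
\end{Example}

We keep the terminology of \cite{TY}. A {\bf rectangle} has one distinct nonzero row length, and a
{\bf fat hook} has two. The border of $\lambda$ is a lattice path joining the southwest and
northeast corners of $\ell\times k$. The least length of a maximal straight run of this path is the
{\bf shortness} of $\lambda$.

\begin{Theorem}\label{thm:main}
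Let $r$ be arbitrary, and take any basic demolition of a nonzero datum $\fS$. Then $\fS$ is
multiplicity-free if and only if every piece is. A basic datum is multiplicity-free if and only if
it has at most one nonempty shape, or it has exactly two and they are, in some order,
\begin{itemize}
\item[(I)] a rectangle of shortness $1$ and an arbitrary shape;
\item[(II)] a rectangle of shortness $2$ and a fat hook;
\item[(III)] a rectangle and a fat hook of shortness $1$; or
\item[(IV)] two rectangles.
\end{itemize}
\end{Theorem}

In particular, the pieces of dimension zero of a multiplicity-free datum are all $1\times 1$.

The list (I)--(IV) is that of \cite[Theorem~1]{TY}. That theorem says that if two nonempty shapes,
placed as above, are disjoint and fill no row or column, then their product is multiplicity-free
exactly in these four cases. We use it and do not reprove it. The main new assertion is that a basic
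datum with three or more nonempty shapes always has multiplicity. In positive dimension we
prove more.

\begin{Theorem}\label{thm:bound}
A basic datum of positive dimension with $a$ nonempty shapes has a coefficient
$c^\nu(\fS)\ge a-1$. For each $a\geq2$ there is such a datum whose largest coefficient is
exactly $a-1$.
\end{Theorem}

\begin{Example}
The datum of Example~\ref{ex:first} is multiplicity-free:
\[\sigma_{(4,3)}^2\,\sigma_{(1,1)}=\sigma_{(6,6,4)}+\sigma_{(6,5,5)}.\]
Selections of size one are enough in \cite{TY}, but not here. In $5\times8$, the product
$\sigma_{(5,5)}^4$ is the class of a point, although no selection of size one is full.
The column selection $(\{4,5\},\{5,8\},\{5,8\},\{5,8\})$ is full.
\end{Example}

\begin{Example}\label{ex:sharp}
Let $k\ge2$, and consider $((k-1),(1),\dots,(1);\,2\times k)$ with at most $k+1$ single boxes.
This datum is basic. A row selection takes the first row of at most one shape, so it is not full.
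Now take a column selection $K$ of size $s$ that selects $t$ of the single boxes. For each of these,
$\tau(K_j)$ has a row of length $k-s$, so $t\le s$. If $t=s$, then $\tau(K_1)$ must be empty, so
$K_1$ contains the empty column $k$. In either case fewer than $2s$ boxes are selected.

With $k-1$ single boxes there are $k$ shapes, the dimension is $2$, and Pieri's rule gives
\[\sigma_{(k-1)}\,\sigma_{(1)}^{k-1}=(k-1)\,\sigma_{(k,k-2)}+\sigma_{(k-1,k-1)}.\]
This proves the second sentence of Theorem~\ref{thm:bound}. With $k+1$ single boxes there are $k+2$
shapes, the dimension is $0$, and $c(\fS)=k$. So the theorem needs its hypothesis on the dimension.
\end{Example}

\subsection{Extensions}
The product (\ref{eq:product}) is the class of an intersection of $r$ Schubert varieties in general
position. M.~Brion \cite{Br} showed that multiplicity-free subvarieties of flag varieties have
strong geometric properties. In our setting they can be identified.

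\begin{Corollary}\label{cor:richardson}
If $\fS$ is nonzero and multiplicity-free, then for general flags $F^1,\dots,F^r$ the intersection
$X_{\lambda^1}(F^1)\cap\dots\cap X_{\lambda^r}(F^r)$ is a Richardson variety, with respect to
some pair of opposite flags.
\end{Corollary}

Like the Horn inequalities, selections are defined recursively. However, Theorem~\ref{thm:main} also
leads to a nonrecursive test. Let $t\fS=(t\lambda^1,\dots,t\lambda^r;\,\ell\times tk)$. Let $\Pi(\fS)$ be the
polytope of chains of Littlewood--Richardson fillings, written out in
Section~\ref{sec:corollaries}. The outer shape $\nu$ of a chain is a linear function on $\Pi(\fS)$.

\begin{Corollary}\label{cor:test}
For a nonzero datum $\fS$, the following are equivalent:
\begin{itemize}
\item[(a)] $\fS$ is multiplicity-free;
\item[(b)] for $\fT=\fS$ or $\fT=\fS'$, all the data $t\fT$ with $t\ge1$ are multiplicity-free;
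\item[(c)] for $\fT=\fS$ or $\fT=\fS'$, the outer shape map is injective on $\Pi(\fT)$.
\end{itemize}
Hence multiplicity-freeness can be decided in time polynomial in $r$ and $n$.
\end{Corollary}

The other classifications we know of in this direction concern two factors, or equivalently one skew
shape. They include those of C.~Gutschwager \cite{Gu} and of D.~Dou, R.~Tang and R.~King \cite{DTK}
for skew Schur functions, and that of S.~Gao, R.~Hodges and G.~Orelowitz \cite{GHO} in finitely many variables.
For a single Littlewood--Richardson coefficient, C.~Ikenmeyer \cite{Ik} tests any fixed lower
bound in polynomial time.

Our demolition is a form of the known factorization of coefficients on a Horn wall
\cite{KTT,DW,Re}; see also the reductions in \cite{BLT}. The dimension zero case of
Theorem~\ref{thm:main} is a short deduction from Fulton's conjecture, proved in \cite{KTW}, and is close to
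the stable decompositions of H.~Derksen and J.~Weyman \cite{DW}. Most of the work lies in
Theorem~\ref{thm:bound}. We prove it by studying the Lie algebra generated by Casimir operators, which satisfy
the infinitesimal braid relations \cite{Ko}. When all factors are single boxes, this is the Lie algebra of
transpositions studied by I.~Marin \cite{Ma}. Proposition~\ref{prop:braid} below is
reminiscent of E.~Formanek's results on braid group representations of small degree \cite{Fo}.

In dimension zero we prove only the bound $c(\fS)\geq 2$ that Theorem~\ref{thm:main} requires.
Example~\ref{ex:sharp} suggests the following, which we leave open.

\begin{Question}
Does every basic datum of dimension zero with $a$ nonempty shapes have $c(\fS)\ge a-2$?
\end{Question}

\section{Demolitions}

\subsection{Horn inequalities and semistability}
The coefficient $c^\nu(\fS)$ is the multiplicity of the irreducible $GL(\ell)$-module $V^\nu$ in
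$V^{\lambda^1}\otimes\dots\otimes V^{\lambda^r}$. It is unchanged when all shapes are conjugated. We
use three known facts, (A), (B) and (C). The first is due to Klyachko and Knutson--Tao \cite{Kl,KT},
and in this form to Belkale \cite[Theorem~0.1]{Be1}.

\smallskip
\noindent{\bf (A)} \emph{A datum is nonzero if and only if $d\ge0$ and (\ref{eq:horn}) holds for
every row selection.}
\smallskip

If $\fS$ and $\fT$ have the same $r$ and $\ell$, form $\fS+\fT$ by adding corresponding shapes, and
the two ambient rectangles, row by row. Multiplying highest weight vectors in the Borel--Weil ring,
which is a domain, gives the second fact.

\smallskip
\noindent{\bf (B)} \emph{If $c^\pi(\fT)>0$, then $c^{\nu+\pi}(\fS+\fT)\ge c^\nu(\fS)$. By
conjugation, the same holds for data with equal $k$, with union of rows in place of addition.}
\smallskip

For the third, let $d=0$. Let $\Fl(\fS)$ be the variety of $r$-tuples of decreasing
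$\mathbb Z$-filtrations of $\C^\ell$ in which the $j$th filtration has weights
$\lambda^j_1,\dots,\lambda^j_\ell$. It is a product of partial flag varieties. Its Borel--Weil
line bundle $\cL$ is ample, and $c(t\fS)=\dim H^0(\cL^t)^{SL(\ell)}$. Let $\cM(\fS)$ be the
geometric invariant theory quotient of $\Fl(\fS)$ by $SL(\ell)$. The saturation theorem \cite{KT} and
Fulton's conjecture \cite{KTW} say the following; see \cite[Section~3]{Be2} for this formulation with $r$
arbitrary.

\smallskip
\noindent{\bf (C)} \emph{We have $c(\fS)=0$ if and only if $\cM(\fS)$ is empty, and $c(\fS)=1$ if and
only if $\cM(\fS)$ is a point.}
\smallskip

We recall the standard description of this quotient. Given $x\in\Fl(\fS)$ and a subspace
$S\subseteq\C^\ell$, let $\wt(S)$ be the sum of the weights of the $r$ filtrations induced on $S$.
Then $x$ is semistable if $\wt(S)\le k\dim S$ for all $S$, and stable if this inequality is strict for
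$S\ne0,\C^\ell$. A stable point has finite stabilizer, and its orbit is an entire fiber of the quotient map.
Direct sums of semistable points (with the same $k$) are semistable. If $x$ is semistable and
$\wt(S)=k\dim S$, then the points induced on $S$ and $\C^\ell/S$ are semistable, and their direct sum
has the same image in $\cM(\fS)$ as $x$.

The {\bf position} of a subspace $S$ relative to a complete flag $F$ is
$\{i: S\cap F_i\neq S\cap F_{i-1}\}$. The subspaces of position $P$ form the open cell of
$X_{\tau(P)}(F)$. If the filtrations of $x$ are refined to complete flags, and $S$ has positions
$K_1,\dots,K_r$, then $\wt(S)$ is the left side of (\ref{eq:horn}).

\subsection{Basic demolitions}

\begin{Lemma}\label{lem:demolish}
Let $K$ be a full row selection of size $s$ for a datum $\fS$. Then $c^\nu(\fS)=0$ unless
$\nu=(k^s,\pi)$ for some $\pi\subseteq(\ell-s)\times k$. For such $\nu$, the coefficient $c^\nu(\fS)$ is
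$0$, $1$ or at least $2$ according as $c(\fS_K)\,c^\pi(\fS^K)$ is $0$, $1$ or at least $2$.
\end{Lemma}

\begin{proof}
First let $d=0$. If $c(\fS_K)$ and $c(\fS^K)$ are both positive, then $c(\fS)$ is at least as
large as each of them, by (B).

Now let $x\in\Fl(\fS)$ be semistable, and refine its filtrations to complete flags $F^j$. Since
$\prod_j\sigma_{\tau(K_j)}\ne0$, the varieties $X_{\tau(K_j)}(F^j)$ have a common point $S$. The weights
of the $j$th filtration on $S$ are termwise at least the numbers $\lambda^j_i$, $i\in K_j$. As $K$ is
full, semistability forces equality throughout. So $S$ and $\C^\ell/S$ give semistable points of
$\Fl(\fS_K)$ and $\Fl(\fS^K)$. It follows that the map
\[\cM(\fS_K)\times\cM(\fS^K)\longrightarrow\cM(\fS)\]
induced by direct sum is onto. By (C), we get $c(\fS)=0$ if $c(\fS_K)c(\fS^K)=0$, and $c(\fS)\le1$ if
$c(\fS_K)c(\fS^K)=1$. This settles the case $d=0$.

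In general, take $\nu$ of size $\sum_j|\lambda^j|$ and append to $\fS$ the shape
$(k-\nu_\ell,\dots,k-\nu_1)$. The new datum has dimension zero, and its coefficient is $c^\nu(\fS)$.
Append to $K$ the set $\{\ell-s+1,\dots,\ell\}$, whose partition is empty. If $c^\nu(\fS)>0$, then
(\ref{eq:horn}) for the extended selection gives $\nu_1=\dots=\nu_s=k$. Whenever $\nu$ has this form, the
extended selection is full, and the case $d=0$ applies.
\end{proof}

\begin{Lemma}\label{lem:basic}
Let $\fS$ be basic, with at least two nonempty shapes.
\begin{itemize}
\item[(a)] Every shape has $\lambda^j_1<k$ and $\lambda^j_\ell=0$.
\item[(b)] Any two of the shapes, placed in opposite corners, are disjoint and fill no row or column
of $\ell\times k$.
\item[(c)] If $d>0$, then adding one box to one shape, inside $\ell\times k$, always gives a nonzero datum.
\end{itemize}
\end{Lemma}

\begin{proof}
Since $\fS$ is nonzero, $\ell k\ge2$. If $\ell=1$, then the first column of a nonempty shape and the last
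columns of the other shapes form a full selection. Thus $\ell\ge2$, and likewise $k\ge2$.

For $j\neq m$, select row $i$ of $\lambda^j$, row $\ell+1-i$ of $\lambda^m$, and row $\ell$ of every other
shape. This is a row selection, so $\lambda^j_i+\lambda^m_{\ell+1-i}<k$. This inequality and its conjugate
give (a) and (b). For (c), all the inequalities in (A) hold strictly for $\fS$, and one more box changes
each of them by at most $1$.
\end{proof}

\section{Braid systems}

This section is pure Lie theory. A {\bf braid system} on a finite set $I$ is a family of Hermitian
operators $\Omega_{ij}=\Omega_{ji}$, for $i\ne j$ in $I$, on a nonzero finite-dimensional Hilbert space $N$,
such that
\begin{equation}\label{eq:braid}
[\Omega_{ij},\Omega_{mp}]=0\quad\text{and}\quad[\Omega_{ij},\Omega_{im}+\Omega_{jm}]=0
\end{equation}
whenever different letters stand for different indices.

\subsection{Supports}
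For $J\subseteq I$, let $\fg_J$ be the complex Lie algebra generated by the $\Omega_{ij}$ with
$i,j\in J$. It is the complexification of a Lie algebra of skew-Hermitian operators. So it is the direct
sum of its center and its simple ideals, each of which is closed under adjoints, and $N$ is an orthogonal sum of
irreducible $\fg_J$-modules. By (\ref{eq:braid}), the element $C_J=\sum_{\{i,j\}\subseteq J}\Omega_{ij}$ is
central in $\fg_J$.

For a simple ideal $\fs$ of $\fg_J$, write $x\mapsto x^\fs$ for the projection $\fg_J\to\fs$. Define the
{\bf support} of $\fs$ by
\[\supp\fs=\{i\in J:\ \Omega_{ij}^\fs\ne0\text{ for some }j\in J\}.\]
It has at least three elements, since $\fs$ is not abelian.

For $i\in J$, let $\ff_i(J)$ be the subalgebra generated by the $\Omega_{ij}$ with $j\in J\setminus i$.
It is an ideal of $\fg_J$, because $[\Omega_{jm},\Omega_{ij}]=[\Omega_{ij},\Omega_{im}]$. Consequently
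\begin{equation}\label{eq:support}
i\in\supp\fs\iff\fs\subseteq\ff_i(J)\iff\text{the }\Omega_{ij}^\fs,\ j\in J\setminus i,\text{ generate }\fs.
\end{equation}

\begin{Lemma}\label{lem:support}
Let $\fs$ be a simple ideal of $\fg_I$.
\begin{itemize}
\item[(a)] If $i,j,m\in\supp\fs$ are distinct, then $[\Omega_{ij},\Omega_{im}]^\fs\ne0$. In particular,
$\Omega_{ij}^\fs\neq0$ for all distinct $i,j\in\supp\fs$.
\item[(b)] If $J\subseteq\supp\fs$ and $|J|\ge3$, then $\fg_J$ has a simple ideal $\ft$ with
$\supp\ft=J$ and $\ft^\fs\ne0$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) Suppose the commutator vanishes. By (\ref{eq:braid}), $\Omega_{jm}^\fs$ then commutes with every
$\Omega_{ip}^\fs$. These generate $\fs$, so $\Omega_{jm}^\fs=0$. By (\ref{eq:braid}) again, every
$\Omega_{jp}^\fs$ now commutes with every $\Omega_{mq}^\fs$. Both families generate $\fs$, so $\fs$ is
abelian, a contradiction.

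(b) If $|J|=3$, then $[\fg_J,\fg_J]^\fs\ne0$ by (a). So some simple ideal $\ft$ of $\fg_J$ has
$\ft^\fs\ne0$, and its support can only be $J$.

If $|J|>3$, write $J=J_0\sqcup\{m\}$, and take $\ft_0\subseteq\fg_{J_0}$ by induction. By
(\ref{eq:support}), there are $x\in\ft_0$ and $i\in I$ with $[x,\Omega_{mi}]^\fs\ne0$. Necessarily
$i\in J_0$, so this commutator lies in $[\fg_J,\fg_J]$. Choose a simple ideal $\ft$ of $\fg_J$ with
$([x,\Omega_{mi}]^\ft)^\fs\ne0$. Then $\ft^\fs\ne0$, $m\in\supp\ft$ and $x^\ft\ne0$. For each
$j\in J_0$ we have $x\in\ff_j(J_0)\subseteq\ff_j(J)$, and so $j\in\supp\ft$ as well.
\end{proof}

\subsection{A lower bound on dimensions}

\begin{Proposition}\label{prop:braid}
Let $\fs$ be a simple ideal of $\fg_I$, and let $J$ be a proper subset of $\supp\fs$. Then $N$ has an
irreducible $\fg_J$-submodule of dimension at least $|J|-1$.
\end{Proposition}

\begin{proof}
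We induct on $a=|J|$, for all braid systems at once. The case $a\le2$ is trivial. If $a=3$, then $\fg_J$
is not abelian by Lemma~\ref{lem:support}(a), and the claim follows.

Let $a\ge4$, and fix $*\in\supp\fs\setminus J$. Decompose $N$ as an orthogonal sum of irreducible
$\fg_J$-modules, and suppose that every summand has dimension at most $a-2$. Call a summand
{\bf large} if some simple ideal of $\fg_J$ with support $J$ acts nontrivially on it.

\smallskip
\noindent\emph{Step 1: the large summands.}
Let $\ft$ be a simple ideal of $\fg_J$ with support $J$. On any nontrivial $\ft$-module, the
$\Omega_{ij}^\ft$ form a braid system on $J$, for an inner product invariant under the compact form of
$\ft$. Apply the induction hypothesis to this system and the subset $J\setminus j$. For each $j\in J$, we
find a subspace of dimension at least $a-2$ that is irreducible under the $\Omega^\ft_{im}$ with $i,m\neq j$.
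In particular,
\begin{equation}\label{eq:mindim}
\text{every nontrivial $\ft$-module has dimension at least $a-2$.}
\end{equation}

Now let $U$ be a summand on which $\ft$ acts nontrivially. Then $\dim U=a-2$, and $U$ is irreducible under
$\ft$. By Schur's lemma, each $\Omega_{im}$ with $i,m\in J$ acts on $U$ as $\Omega_{im}^\ft$ plus a scalar. So $U$ is
irreducible under every $\fg_{J\setminus j}$. Hence $C_J$ and all the $C_{J\setminus i}$ are scalars on $U$, and
therefore
\begin{equation}\label{eq:scalar}
\sum_{m\in J\setminus i}\Omega_{im}\ \text{ is a scalar on each large summand, for every $i\in J$.}
\end{equation}

\smallskip
\noindent\emph{Step 2: the maps between summands.}
Keep $U$ and $\ft$, and let $U'$ be any summand. For $j\in J$, let $y_j:U\to U'$ be the corresponding block of
$\Omega_{*j}$. We claim that $y_j$ commutes with $[\fg_J,\fg_J]$.

By (\ref{eq:braid}), $y_j$ commutes with $\fg_{J\setminus j}$, and $\sum_{j\in J}y_j$ commutes with $\fg_J$.
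This proves the claim if at most one $y_j$ is nonzero, so assume that at least two are. By Step~1 and the
bound on $\dim U'$, each nonzero $y_j$ is an isomorphism of $\fg_{J\setminus j}$-modules.

We first show that $U'$ is large. Write $U'$ as a tensor product of nontrivial irreducible modules for
distinct simple ideals of $\fg_J$, and let $y_j\neq0$. By (\ref{eq:scalar}), the traceless parts of the
$\Omega_{im}|_U$ with $i,m\in J\setminus j$ generate $\ft$. Through $y_j$, the traceless parts of the same operators on $U'$
generate a copy of $\ft$. This copy acts nontrivially on one of the tensor factors of $U'$. By
(\ref{eq:mindim}), that factor is all of $U'$. Thus exactly one simple ideal $\ft'$ acts nontrivially on $U'$.
By Lemma~\ref{lem:support}(a), each $\Omega_{im}$ with $i,m\in J\setminus j$ is nonscalar on $U$, and hence on $U'$.
So $\supp\ft'\supseteq J\setminus j$. This holds for two values of $j$, so $U'$ is large.

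Now (\ref{eq:scalar}) shows that, on both $U$ and $U'$, the operator $\Omega_{ij}$ differs by a scalar from
$-\sum_{m\in J\setminus\{i,j\}}\Omega_{im}$. So $y_j$ intertwines all the generators of $\fg_J$ up to additive
scalars. It therefore intertwines their iterated commutators, as claimed.

\smallskip
\noindent\emph{Step 3: the contradiction.}
Take the ideal $\ft$ given by Lemma~\ref{lem:support}(b), and let $j\in J$. A block of $\Omega_{*j}$ with
large source commutes with $\ft$ by Step~2. Taking adjoints, so does a block with large target. For any
other block, $\ft$ acts by zero on both source and target. Hence $\ft$ commutes with $\Omega_{*j}$. It also
commutes with $\Omega_{*p}$ for $p\notin J$. By (\ref{eq:support}) it commutes with $\fs$, which contradicts
$\ft^\fs\ne0$.
\end{proof}

\section{Proof of the main result}

\subsection{Proof of multiplicity in positive dimension}
Let $\fS$ be a nonzero datum with $d>0$. Call $j\in[r]$ {\bf loose} if there are two different ways to add a box to
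$\lambda^j$, inside $\ell\times k$, each giving a nonzero datum. The goal of this subsection is the following
statement, which does not assume that $\fS$ is basic.

\begin{Proposition}\label{prop:loose}
If $\fS$ has $a$ loose indices, then some $c^\nu(\fS)$ is at least $a-1$.
\end{Proposition}

Let $G=GL(\ell)$ and $I=[r+d]$. Put $V_i=V^{\lambda^i}$ for $i\le r$, and $V_i=\C^\ell$ for $i>r$. Give each $V_i$ a
$U(\ell)$-invariant inner product, and set
\[W=\bigotimes_{i\in I}V_i,\qquad N=W^{SL(\ell)}.\]
The group $G$ acts on $N$ by $\det^k$, and $N\neq0$ by Pieri's rule. Let $E^{(i)}_{\alpha\beta}$ denote the matrix unit
$E_{\alpha\beta}\in\mathfrak{gl}(\ell)$ acting on $V_i$. The Casimir operators
\[\Omega_{ij}=\sum_{\alpha,\beta}E^{(i)}_{\alpha\beta}E^{(j)}_{\beta\alpha}\]
are Hermitian, commute with $G$, and satisfy (\ref{eq:braid}). So they restrict to a braid system on $N$.

Single out the index $*=r+d$, and write $Y_j=\Omega_{*j}$ for $j\in I\setminus *$. On $N$ we have
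$\sum_{i\in I}E_{\alpha\beta}^{(i)}=k\delta_{\alpha\beta}$, and so
\begin{equation}\label{eq:sum}
\sum_{j\neq *}Y_j=k-\ell\quad\text{on }N.
\end{equation}
In order to use Proposition~\ref{prop:braid}, we need a single simple ideal whose support contains $*$ and all
the loose indices. The next two lemmas provide one.

Let $R$ be the tensor product of copies of the enveloping algebra of $\mathfrak{gl}(\ell)$, one for each
$j\ne *$. Since $V_*=\C^\ell$, the algebra $R\otimes\End(V_*)$ of $\ell\times\ell$ matrices over $R$ acts on $W$. In it, $Y_j$
is the matrix with $(\alpha,\beta)$ entry $E^{(j)}_{\beta\alpha}$. If the entries of a matrix $B$ do not involve the
$m$th copy, then the commutation relations of $\mathfrak{gl}(\ell)$ give
\begin{equation}\label{eq:loop}
[\tr(Y_mB),\,Y_m]=[Y_m,B],
\end{equation}
where $\tr(Y_mB)\in R$ is regarded as a scalar matrix.

\begin{Lemma}\label{lem:simple}
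The unital associative algebra $\cA\subseteq\End(N)$ generated by the $Y_j$ is simple.
\end{Lemma}

\begin{proof}
The algebra $\cA$ is closed under adjoints, so it is semisimple. Let $z$ be a central idempotent of $\cA$. We
show that $z$ is a scalar.

Put $\cD=(R\otimes\End(V_*))^G$. Since each $V_i$ is irreducible, $R\otimes\End(V_*)$ maps onto $\End(W)$.
Since $G$ is reductive, $\cD$ maps onto $\End_G(W)$, and hence onto $\End(N)$. It is therefore enough to show that $z$
commutes with the action of $\cD$ on $N$.

Let $R_p$ and $\cD_p$ denote the Poincar\'e--Birkhoff--Witt filtrations. The associated graded algebra of $\cD$
is the algebra of $G$-equivariant matrix-valued polynomial functions of $\ell\times\ell$ matrices $A_j$, $j\ne*$.
Here $A_j$ is the symbol of $Y_j$. By the first fundamental theorem \cite[Theorem~2.1]{Pr}, this algebra is generated by the
$A_j$ and the scalar-valued invariants. Hence
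\[\cD_p=\cD_{p-1}+\sum_jY_j\cD_{p-1}+R_p^G\qquad(p\geq1).\]
Now $\cD_0=\C$. Assume by induction that $z$ commutes with $\cD_{p-1}$. We need only treat an element
$L\in R_p^G$.

The gradient of the degree $p$ symbol of $L$ with respect to $A_j$, taken using the trace form, is equivariant of degree
$p-1$. Lift it to $B_j\in\cD_{p-1}$. By the Leibniz rule and the calculation that gives (\ref{eq:loop}), the elements
$[L,Y_j]$ and $[Y_j,B_j]$ have the same symbol in degree $p$. Their difference lies in $\cD_{p-1}$, so $z$ commutes
with $[L,Y_j]$. Thus
\[[zL(1-z),Y_j]=z[L,Y_j](1-z)=0\quad\text{for all }j.\]
So $zL(1-z)$ commutes with $\cA$, and in particular with $z$. This forces $zL(1-z)=0$. In the same way
$(1-z)Lz=0$. Hence $z$ commutes with $L$.
\end{proof}

Let $\fs_1,\dots,\fs_t$ be the simple ideals of $\fg_I$ whose support contains $*$. They are the simple ideals
of the Lie algebra $\ff_*(I)$ generated by the $Y_j$. By Lemma~\ref{lem:simple}, $N$ is an isotypic module for this
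Lie algebra. Therefore
\begin{equation}\label{eq:tensor}
N=N_0\otimes N_1\otimes\dots\otimes N_t,\qquad Y_j=\text{scalar}+Y_j^{\fs_1}+\dots+Y_j^{\fs_t},
\end{equation}
where $\fs_b$ acts on the factor $N_b$ alone, by traceless operators. Put $I_b=\supp\fs_b\setminus *$, so that
$|I_b|\ge2$. We have $Y_j^{\fs_b}=0$ for $j\notin I_b$. By Lemma~\ref{lem:support}(a),
\begin{equation}\label{eq:noncomm}
[Y_i,Y_j]^{\fs_b}\ne0\quad\text{for all distinct }i,j\in I_b.
\end{equation}

\begin{Lemma}\label{lem:same}
The sets $I_1,\dots,I_t$ are all equal.
\end{Lemma}

\begin{proof}
For $q,p\ne m$, let $L_{mqp}=\tr(Y_mY_qY_p)\in R^G$; we allow $q=p$. This element acts on $N$, and commutes
with $Y_j$ for $j\notin\{m,q,p\}$. By (\ref{eq:loop}),
\begin{equation}\label{eq:cubic}
[L_{mqp},Y_m]=[Y_m,Y_qY_p].
\end{equation}

We first show that any two of the sets are equal or disjoint. If not, we may assume that there are
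$q\in I_1\cap I_2$ and $m\in I_1\setminus I_2$. In this proof, one prime denotes projection to $\fs_1$ and two primes denote
projection to $\fs_2$. Put $y=Y_m'$ and $L=L_{mqq}$, and note that $Y_m''=0$. Let $\theta$ be the trace on $N$ divided by
$\dim N$. It is multiplicative on operators that act on different factors in (\ref{eq:tensor}). Define
\[\phi(u,x)=\theta(Lux)\qquad(u\in\fs_1,\ x\in\fs_2).\]

Let $Z$ be any linear combination of the $Y_j$ with $j\ne m,q$. It commutes with $L$, so $\theta(L[Z,ux])=0$. That is,
\begin{equation}\label{eq:inv}
\phi([Z',u],x)+\phi(u,[Z'',x])=0.
\end{equation}
Next, let $v=[y,u]$ with $u\in\fs_1$. Then $vx=[Y_m,ux]$, and (\ref{eq:cubic}) gives
\[\phi(v,x)=\theta([L,Y_m]ux)=\theta([Y_m,Y_q^2]ux)=-\theta(Y_q^2vx).\]
Expand $Y_q^2$ by (\ref{eq:tensor}). Since $v$ and $x$ are traceless, only the term $2Y_q'Y_q''$ contributes. Hence
\begin{equation}\label{eq:rankone}
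\phi(v,x)=-2\,\theta(Y_q'v)\,\theta(Y_q''x)\qquad(v\in[y,\fs_1],\ x\in\fs_2).
\end{equation}

In (\ref{eq:inv}), take $u=[y,[y,Z']]$ and $x=[Z'',Y_q'']$. The Jacobi identity gives
$[Z',u]=[y,[Z',[y,Z']]]$, so (\ref{eq:rankone}) applies to both terms. The first term vanishes, because
$\theta(Y_q''x)=0$. So the second vanishes too, and by invariance of the trace this says that
\begin{equation}\label{eq:twofactors}
\theta\big([Y_q',y]\,[y,Z']\big)\cdot\theta\big([Z'',Y_q'']^2\big)=0\quad\text{for all }Z.
\end{equation}
Both factors are polynomials in $Z$, and we check that neither is identically zero. For $Z=\sum_{j\ne m,q}Y_j$,
equation (\ref{eq:sum}) gives $Z'=-y-Y_q'$, and the first factor becomes $\theta([Y_q',y]^2)$. This is nonzero,
since $[Y_q',y]$ is skew-Hermitian and, by (\ref{eq:noncomm}), nonzero. For the same reason, the second factor is nonzero
when $Z=Y_j$ with $j\in I_2\setminus q$. This contradicts (\ref{eq:twofactors}).

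Thus the sets are pairwise equal or disjoint. Suppose that $I_1$ and $I_2$ are disjoint. Pick distinct $m,q\in I_1$
and distinct $p,j\in I_2$. No $I_b$ meets both pairs, so $Y_m,Y_q$ act on one group of factors in (\ref{eq:tensor}), and
$Y_p,Y_j$ act on a disjoint group. Now $Y_j$ commutes with $L_{mqp}$ and with $Y_m$. By (\ref{eq:cubic}), it commutes with
$[Y_m,Y_qY_p]=[Y_m,Y_q]Y_p$. Hence $[Y_m,Y_q][Y_p,Y_j]=0$. But by (\ref{eq:noncomm}), this is a tensor product of two
nonzero operators, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:loose}]
Let $J$ be the set of loose indices, which we may assume is nonempty. By Pieri's rule, $V^{\lambda^j}\otimes V_*$ is the sum
of the $V^\mu$ with $\mu$ obtained by adding a box to $\lambda^j$. On $V^\mu$, the operator $Y_j$ acts by the content (column
minus row) of that box. If $j$ is loose, two such summands contribute to $N$, and their contents differ. So $Y_j$ is
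not a scalar on $N$. By (\ref{eq:tensor}), $j$ lies in some $I_b$, and by Lemma~\ref{lem:same} it lies in $I_1$.

Thus $J\sqcup\{*\}\subseteq\supp\fs_1$. By Proposition~\ref{prop:braid}, $N$ has an irreducible $\fg_J$-submodule of dimension
at least $a-1$. On the other hand,
\[N=\bigoplus_{\nu\subseteq\ell\times k}{\rm Hom}_G\big(V^\nu,V^{\lambda^1}\otimes\dots\otimes V^{\lambda^r}\big)
\otimes\big(V^\nu\otimes(\C^\ell)^{\otimes d}\big)^{SL(\ell)}.\]
Since $J\subseteq[r]$, the algebra $\fg_J$ acts on each summand through its first factor, which has dimension $c^\nu(\fS)$.
So some $c^\nu(\fS)$ is at least $a-1$.
\end{proof}

\subsection{Proof of multiplicity in dimension zero}

\begin{Proposition}\label{prop:zero}
If $\fS$ is basic of dimension zero and has at least two nonempty shapes, then $c(\fS)\ge2$.
\end{Proposition}

\begin{proof}
For general flags in $\C^\ell$, the positions of any proper nonzero subspace form a row selection, by Kleiman's
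transversality theorem. No selection is full, so a general point of $\Fl(\fS)$ is stable.

Suppose that $c(\fS)=1$. By (C), $\cM(\fS)$ is a point. So the semistable locus of $\Fl(\fS)$ is a single orbit $O$, consisting of
stable points. The same holds for $\fS'$. We will contradict this by finding a semistable point of $\Fl(\fS')$ that is not stable.

Let $f$ be a nonzero invariant section of $\cL$. Every invariant section of a power of $\cL$ is a multiple of a power of
$f$, so $O=\{f\ne0\}$. The orbit $O$ is a quotient of $SL(\ell)$ by a finite subgroup, and so its Picard group is finite.
By Lemma~\ref{lem:basic}(a), at least two factors of $\Fl(\fS)$ have positive dimension, so the Picard group of $\Fl(\fS)$ has
rank at least two. Hence the complement of $O$ has at least two irreducible components. We can therefore write
${\rm div}(f)=D_1+D_2$, with $D_1$ and $D_2$ effective and nonzero.

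The group $SL(\ell)$ is connected and has no nontrivial characters, so each $D_i$ is the divisor of an invariant section.
The line bundle of $D_i$ corresponds to an $r$-tuple of dominant weights. Write these as partitions $\mu^{i,1},\dots,\mu^{i,r}$
with $\ell$th part zero. They are not all empty, and $\mu^{1,j}+\mu^{2,j}=\lambda^j$ because $\lambda^j_\ell=0$. The invariant section
shows that $\bigotimes_jV^{\mu^{i,j}}$ contains $\det^{k_i}$ for some integer $k_i\ge1$. So
$\fS_i=(\mu^{i,1},\dots,\mu^{i,r};\,\ell\times k_i)$ is a nonzero datum of dimension zero, and $\fS=\fS_1+\fS_2$.

The conjugates $\fS_1'$ and $\fS_2'$ are nonzero too. By (C), $\Fl(\fS_1')$ and $\Fl(\fS_2')$ have semistable points. Their
direct sum is a semistable point of $\Fl(\fS')$ that is not stable.
\end{proof}

\subsection{Conclusion of the proof of Theorems~\ref{thm:main} and~\ref{thm:bound}}
Let $\fS$ be basic of positive dimension, with $a$ nonempty shapes. We may assume that $a\ge2$. By Lemma~\ref{lem:basic}(a),
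a box can be added to the first row of any nonempty shape, or to its first column. By Lemma~\ref{lem:basic}(c), both
results are nonzero data. So there are $a$ loose indices, and Proposition~\ref{prop:loose} gives a coefficient of at least $a-1$.
With Example~\ref{ex:sharp}, this proves Theorem~\ref{thm:bound}.

By Lemma~\ref{lem:demolish} and its conjugate, a nonzero datum is multiplicity-free if and only if both data produced by a demolition
are. Iterating gives the first assertion of Theorem~\ref{thm:main}. Now let $\fS$ be basic. If it has at most one nonempty shape,
its product is a single Schubert class. If it has exactly two, then \cite[Theorem~1]{TY} applies by Lemma~\ref{lem:basic}(b), and gives
(I)--(IV). If it has three or more, then it has multiplicity, by Theorem~\ref{thm:bound} when $d>0$ and by
Proposition~\ref{prop:zero} when $d=0$. \qed

\subsection{Proof of the corollaries}\label{sec:corollaries}

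\begin{proof}[Proof of Corollary~\ref{cor:richardson}]
Call the intersection $X$. It is reduced and of pure dimension $d$. We induct on $n$. If $\fS$ is basic, then at most two shapes
are nonempty, and we are done because two general flags are opposite. Otherwise, after dualizing if necessary, there is a
full row selection $K$, of some size $s$.

The open cell of $X_{\lambda^j}(F^j)$ consists of the subspaces of position $\{k+i-\lambda^j_i:i\in[\ell]\}$. Put
\[P_j=\{k+i-\lambda^j_i:i\in K_j\}\subseteq[n].\]
The partition in $s\times(n-s)$ attached to $P_j$ is the sum of $\tau(K_j)$ and the $j$th shape of $\fS_K$. By (B), the product of
these $r$ classes on $Gr(s,\C^n)$ is nonzero. Consider the irreducible variety of tuples $(S,F^1,\dots,F^r)$ in which $S$ has
position $P_j$ relative to $F^j$ for all $j$. It dominates the variety of $r$-tuples of flags, so we may work at a general point of it.
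There the flags induced on $\C^n/S$ are general, since the stabilizer of $S$ can be applied to each $F^j$ separately.

Let $X^K\subseteq Gr(\ell-s,\C^n/S)$ be the intersection defined by $\fS^K$ and these induced flags. View it inside $Gr(\ell,\C^n)$.
For $V\supseteq S$, the position of $V$ is the union of $P_j$ and the position of $V/S$, once $[n-s]$ is identified in
increasing order with $[n]\setminus P_j$. If $i$ is the $b$th element of $[\ell]\setminus K_j$, this identification sends
$k+b-\lambda^j_i$ to $k+i-\lambda^j_i$. Hence $X^K\subseteq X$.

The class of $X^K$ in $Gr(\ell,\C^n)$ is $\sum_\pi c^\pi(\fS^K)\sigma_{(k^s,\pi)}$. Since $\fS$ is multiplicity-free,
Lemma~\ref{lem:demolish} shows that this is the class of $X$. Thus $X=X^K$. By induction, $X^K$ is a Richardson variety for the
two opposite flags given by some ordered basis of $\C^n/S$. Lift this basis, and place a basis of $S$ in front of it. Then $X$ is a
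Richardson variety for the two opposite flags given by the resulting basis of $\C^n$.
\end{proof}

To define $\Pi(\fS)$, take real variables $x^j_{im}\ge0$ for $j\in[r]$ and $i,m\in[\ell]$. One should think of $x^j_{im}$ as the number
of entries $m$ in row $i$ of the $j$th filling. Put $\nu^j_i=\sum_{h\le j}\sum_mx^h_{im}$, so that $\nu^0=0$. For all indices for
which they make sense, impose the conditions
\begin{gather*}
\sum_ix^j_{im}=\lambda^j_m,\qquad \sum_{p\le i}x^j_{p,m+1}\le\sum_{p<i}x^j_{pm},\qquad\nu^r_1\le k,\\
\nu^{j-1}_{i+1}+\sum_{q\le m}x^j_{i+1,q}\le\nu^{j-1}_i+\sum_{q<m}x^j_{iq}.
\end{gather*}
The outer shape is $\nu^r$. By the Littlewood--Richardson rule, $c^\nu(t\fS)$ is the number of lattice points of $t\,\Pi(\fS)$ with
outer shape $\nu$.

\begin{proof}[Proof of Corollary~\ref{cor:test}]
A rational linear map that is not injective on a rational polytope identifies two of its rational points. So (b) and (c)
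are equivalent. Clearly (b) implies (a).

Assume (a). Call $t\fS$ and $(t\fS')'$ the horizontal and vertical stretches of $\fS$. A full row selection $K$ remains full in the
horizontal stretch. For the vertical stretch, replace each $i\in K_j$ by $\{t(i-1)+1,\dots,ti\}$. This stretches $\tau(K_j)$ in both
directions, so by (B) it gives a row selection, which is again full. The same applies to columns. Hence either stretch of
$\fS$ can be demolished into the corresponding stretches of the pieces of a basic demolition of $\fS$.

By Theorem~\ref{thm:main} and Proposition~\ref{prop:zero}, at most one piece has more than one nonempty shape, and that piece satisfies one of
(I)--(IV). Each of these conditions relies on at most one short run of a lattice path. Choose the direction of stretching that keeps
the length of this run. For every $t$, the two stretched shapes still satisfy the condition, and still fill no row or column.
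So all the stretched pieces are multiplicity-free, and (b) follows from Lemma~\ref{lem:demolish}.

Finally, $\Pi(\fS)$ and $\Pi(\fS')$ have descriptions of size polynomial in $r$ and $n$. Linear programming decides in polynomial time
whether they are empty, and finds their affine hulls if not. By (A), they are empty exactly when the product is zero.
Otherwise, (c) is a rank computation on the affine hulls.
\end{proof}

\begin{thebibliography}{KTW}

\bibitem[Be1]{Be1} P.~Belkale, \emph{Geometric proofs of Horn and saturation conjectures},
J. Algebraic Geom. {\bf 15} (2006), 133--173.

\bibitem[Be2]{Be2} P.~Belkale, \emph{Geometric proof of a conjecture of Fulton},
Adv. Math. {\bf 216} (2007), 346--357.

\bibitem[BLT]{BLT} H.~Bercovici, W.~S.~Li and D.~Timotin, \emph{A family of reductions for Schubert
intersection problems}, J. Algebraic Combin. {\bf 33} (2011), 609--649.

\bibitem[Br]{Br} M.~Brion, \emph{Multiplicity-free subvarieties of flag varieties},
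Contemp. Math. {\bf 331} (2003), 13--23.

\bibitem[DW]{DW} H.~Derksen and J.~Weyman, \emph{The combinatorics of quiver representations},
Ann. Inst. Fourier {\bf 61} (2011), 1061--1131.

\bibitem[DTK]{DTK} D.~Q.~J.~Dou, R.~L.~Tang and R.~C.~King, \emph{A hive model determination of
multiplicity-free Schur function products and skew Schur functions}, arXiv:0901.0186.

\bibitem[Fo]{Fo} E.~Formanek, \emph{Braid group representations of low degree},
Proc. London Math. Soc. (3) {\bf 73} (1996), 279--322.

\bibitem[GHO]{GHO} S.~Gao, R.~Hodges and G.~Orelowitz, \emph{Multiplicity-free skew Schur polynomials},
arXiv:2010.14645.

\bibitem[Gu]{Gu} C.~Gutschwager, \emph{On multiplicity-free skew characters and the Schubert calculus},
Ann. Comb. {\bf 14} (2010), 339--353.

\bibitem[Ik]{Ik} C.~Ikenmeyer, \emph{Small Littlewood--Richardson coefficients}, arXiv:1209.1521.

\bibitem[KTT]{KTT} R.~C.~King, C.~Tollu and F.~Toumazet, \emph{Factorisation of Littlewood--Richardson
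coefficients}, J. Combin. Theory Ser. A {\bf 116} (2009), 314--333.

\bibitem[Kl]{Kl} A.~Klyachko, \emph{Stable bundles, representation theory and Hermitian operators},
Selecta Math. {\bf 4} (1998), 419--445.

\bibitem[KT]{KT} A.~Knutson and T.~Tao, \emph{The honeycomb model of $GL_n(\C)$ tensor products I},
J. Amer. Math. Soc. {\bf 12} (1999), 1055--1090.

\bibitem[KTW]{KTW} A.~Knutson, T.~Tao and C.~Woodward, \emph{The honeycomb model of $GL_n(\C)$ tensor
products II}, J. Amer. Math. Soc. {\bf 17} (2004), 19--48.

\bibitem[Ko]{Ko} T.~Kohno, \emph{Monodromy representations of braid groups and Yang--Baxter equations},
Ann. Inst. Fourier {\bf 37} (1987), 139--160.

\bibitem[Ma]{Ma} I.~Marin, \emph{L'alg\`ebre de Lie des transpositions},
J. Algebra {\bf 310} (2007), 742--774.

\bibitem[Pr]{Pr} C.~Procesi, \emph{The invariant theory of $n\times n$ matrices},
Adv. Math. {\bf 19} (1976), 306--381.

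\bibitem[Re]{Re} N.~Ressayre, \emph{Reductions for branching coefficients},
J. Lie Theory {\bf 31} (2021), 885--896.

\bibitem[St]{St} J.~R.~Stembridge, \emph{Multiplicity-free products of Schur functions},
Ann. Comb. {\bf 5} (2001), 113--121.

\bibitem[TY]{TY} H.~Thomas and A.~Yong, \emph{Multiplicity-free Schubert calculus},
Canad. Math. Bull. {\bf 53} (2010), 171--186. Theorem numbers refer to arXiv:math/0511537.

\end{thebibliography}
\end{document}
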